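# Heavy-quark mass effects in charged-current deep-inelastic scattering at approximate N³LO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charm production in charged-current deep-inelastic scattering is known with full mass dependence through NNLO. We determine the threshold behavior of the N³LO coefficient functions of $F_1$, $F_2$ and $F_3$ for arbitrary $m^2/Q^2$. All plus distributions and the $\delta(1-z)$ term are expressed through known form factors and a known jet function. At the next power in $1-z$ we obtain the terms $\ln^5(1-z)$, $\ln^4(1-z)$ and $\ln^3(1-z)$ in both the quark and the gluon channel, and we fix these three towers at every higher order. A $\chi$-rescaled massless coefficient function underestimates the leading threshold logarithm at order $\alpha_s^n$ by a factor $2^n$. We construct an approximate N³LO extension of the SACOT-$\chi$ scheme that contains the new terms, has the correct large-$Q^2$ limit and obeys the Adler sum rule.

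## I. Introduction

Neutrino deep-inelastic scattering (DIS) is a principal source of information on the strange-quark distribution. Many of the data lie close to the charm threshold, where the quark mass $m$ cannot be neglected. General-mass schemes such as SACOT-$\chi$ [1] describe this region, but they need massive coefficient functions as input.

For charged currents these functions have long been known at NLO [2]. Risse et al. [3] approximate the NNLO term by massless coefficient functions evaluated at $\chi(n)=x(1+n^2m^2/Q^2)$, with $n$ a free parameter. The exact NNLO term was computed numerically in Ref. [4] and built into SACOT-$\chi$ in Ref. [5]. Analytic results are now available from Caola, Gambuti and Link [6] and from Klann, Moch, Mukherjee and Rana [7], and for incoming heavy quarks from Kudashkin [8].

At N³LO, Ref. [5] uses massless coefficient functions, and the mass dependence is known for $Q^2\gg m^2$ [9]. Threshold resummation has been carried out at next-to-leading logarithmic accuracy in the quark channel [10], and Ref. [7] reproduces the soft-gluon terms at NNLO. Approximate massive N³LO coefficient functions exist for neutral currents [11].

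Here we derive the charged-current N³LO threshold terms with their exact mass dependence. To our knowledge the complete set of singular terms is new, as are the next-to-leading-power logarithms in both channels. This is not a complete N³LO calculation, since away from threshold and at finite $Q^2$ our scheme is an interpolation.

Several tools come from earlier work. Combining the $d$-dimensional scaling of momentum regions with pole cancellation is due to Vogt and to Almasy, Soar and Vogt [12]; see also Ref. [13]. For the incoming parton we use the analysis of the Drell–Yan process in Refs. [14, 15]. In that process the leading logarithms of the gluon channel [16] and the single-logarithmic evolution of the quark channel [17] are known. The derivation assumes the usual expansion by regions and has the same standing as other perturbative factorization results.

Section II derives the threshold formulas. Section III gives the N³LO coefficients, the resulting scheme and several checks, and Sec. IV concludes. Appendix A lists the soft function, and Appendix B contains the expansions needed in the gluon channel.

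## II. Theoretical methods

We consider $s+W^+\to c+X$ and $g+W^+\to c+X$ with $n_f$ massless flavors, the pole mass $m$ and $\overline{\rm MS}$ parton distributions. This section shows that the Mellin moments of the coefficient functions take the form

$$
C_{i,q}(N)=H_i\,S(L)\Big[1+\frac{\tau_i(L)}{N}\Big],\qquad
C_{i,g}(N)=H_i\,S(L)\,\frac{\rho(L)}{N},
\tag{1}
$$

up to terms of order $N^{-2}$ times logarithms, and it determines each factor.

### A. Kinematics and notation

We define

$$
\kappa=\frac{Q^2}{m^2},\qquad \lambda=\frac{Q^2}{Q^2+m^2},\qquad \chi=\frac{x}{\lambda},\qquad M=\frac{Q^2+m^2}{m},
$$

and normalize the coefficient functions as in Ref. [2],

$$
\Big(F_1,\ \frac{F_2}{2\chi},\ \frac{F_3}{2}\Big)_i=|V_{cs}|^2\sum_k\int_\chi^1\frac{dz}{z}\,C_{i,k}(z)\,f_k(\chi/z).
\tag{2}
$$

For an incoming parton of momentum $p$, the squared partonic energy obeys $\hat s-m^2=(Q^2+m^2)(1-z)/z$. Let $v=(p+q)/\sqrt{\hat s}$ and $n=p/(p\cdot v)$. Near threshold $2p\cdot v=M$, and the massless final-state partons have total energy $\omega=M(1-z)/2$.

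Moments are taken with $z^{N-1}$, and we write

$$
L=\ln(N+\tfrac12)+\gamma_E,\qquad a=\frac{\alpha_s}{4\pi},\qquad \Delta=C_A-C_F,
$$

$$
\beta_0=\tfrac{11}{3}C_A-\tfrac23n_f,\qquad K=\big(\tfrac{67}{9}-2\zeta_2\big)C_A-\tfrac{10}{9}n_f,\qquad G(\eta)=e^{-\gamma_E\eta}\,\Gamma(1-\eta).
$$

We set $\mu_R=\mu_F=M$. Other scales follow from the renormalization group.

The splitting functions, defined by $df/d\ln\mu^2=Pf$, behave at large $N$ as [18, 19]

$$
\begin{aligned}
P_{qq}&=-A_qL+B_q+\frac{4C_Fa^2}{N}\,(3C_F-\beta_0-4C_FL)+O(a^3/N),\\
P_{gg}&=-A_gL+B_g+O(1/N),\\
NP_{qg}&=a+a^2(\varphi-2\Delta L^2)+O(a^3),\qquad \varphi=2C_A+(5-2\zeta_2)C_F .
\end{aligned}
\tag{3}
$$

Here $P_{qg}$ refers to one quark species. The cusp terms are $A_q=4C_F(a+Ka^2+\dots)$ and $\delta A\equiv A_g-A_q=4\Delta(a+Ka^2+\dots)$. We also need $\delta B\equiv B_g-B_q=(\beta_0-3C_F)a+\dots$. The $1/N$ term of $P_{qq}$ is at most linear in $L$ at every order [19].

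### B. The leading power

For $\omega\ll m$ the weak current matches onto a heavy-quark field $h_v$ and a collinear quark, with the vertex

$$
c_1\gamma^\mu+b^\mu,\qquad b^\mu=c_2v^\mu+c_3\,n^\mu/(n\cdot v),
$$

multiplied by the chiral projector. The $c_\alpha$ are the heavy-to-light matching coefficients of semileptonic decays, evaluated at $q^2=-Q^2$. They are known analytically through two loops [20] and semi-analytically at three loops [21]. Heavy-flavor loops enter only through them.

The Dirac trace is proportional to

$$
c_1^2\big(p^\mu v^\nu+v^\mu p^\nu-p\cdot v\,g^{\mu\nu}\pm i\varepsilon^{\mu\nu pv}\big)+c_1(p^\mu b^\nu+b^\mu p^\nu)+p\cdot v\,b^\mu b^\nu .
$$

Inserting $mv=p+q$ and reading off the structure functions gives

$$
H_1=H_3=c_1^2,\qquad H_2=\lambda c_1^2+(1-\lambda)\Big(c_1+\frac{M}{2m}c_2+c_3\Big)^2 .
\tag{4}
$$

Soft partons couple to $h_v$ and to a light-like Wilson line $W_n$. Purely collinear corrections are scaleless. The remaining factor $S$ is therefore the spectral function of $W_n^\dagger h_v$ in the variable $2\omega=M(1-z)$.

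This spectral function is the jet function of boosted heavy-quark effective theory [22, 23]. The only difference is that our Wilson line extends to the past, which does not matter by the $PT$ argument of Ref. [24]. Indeed, $PT$ reverses the line and sends $x\to-x$. Being antiunitary, it also interchanges the two operators in the vacuum correlator, and a translation then restores the original arguments.

At large $N$ the Mellin transform becomes a Laplace transform, and the logarithm of the position-space jet function becomes $\tilde L=L+\ln(\mu/M)$. The function obeys [23]

$$
\frac{d\ln S}{d\ln\mu}=2A_q\tilde L+\gamma^B,\qquad \ln S\big|_{\tilde L=0}=\sum_n\sigma_na^n .
\tag{5}
$$

Both $\gamma^B$ and the $\sigma_n$ are known through three loops [23]. The solution is given in Appendix A.

We shall need the emission of one massless parton with momentum $k$ at an angle $\theta$ to $p$. Let $d=4-2\epsilon$ and $u=(1-\cos\theta)/2$, so that $2p\cdot k=M^2(1-z)u$. Including the bare coupling $a_0$, the phase space is

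$$
d\Pi=a_0M^2(1-z)^{1-2\epsilon}\,\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\,[u(1-u)]^{-\epsilon}\,dz\,du .
\tag{6}
$$

Relative to the Born term, the squared amplitudes are

$$
\text{soft gluon: }\ \frac{C_F(1-u)}{u\,\omega^2},\qquad\qquad
\text{soft antiquark: }\ \frac{1}{2p\cdot k}.
\tag{7}
$$

The first gives the bare one-loop term $2C_Fa_0e^{2\epsilon L}G(\epsilon)(1-\epsilon)/[\epsilon^2(1-2\epsilon)]$. Its finite part is $aC_F(4L^2+4L+4+\zeta_2)$, in agreement with the jet function.

### C. Structure of the $1/N$ terms

All emitted partons are soft, with momenta of order $M/N$. Virtual partons can also be hard, or collinear to $p$ with virtuality $p\cdot k\sim M^2/N$. Each collinear loop therefore brings a factor $X$, and each soft loop or emission a factor $Y$, where

$$
X=a_0e^{\xi},\qquad Y=a_0e^{2\xi},\qquad \xi=\epsilon L .
\tag{8}
$$

For general $\mu$ both carry a factor $(\mu^2/M^2)^\epsilon$.

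At order $1/N$ the hard region is expanded to first order in the soft momenta. Gauge invariance fixes this term through the on-shell vertex [25]. Soft emission does not change $q$, so no derivatives of the $c_\alpha$ appear. Three kinds of operators are not fixed in this way, and none of them contributes:

- Operators with additional collinear fields multiply either a scaleless integral or a soft matrix element with one transverse index. The latter vanishes by rotational invariance [14].
- The chromomagnetic operator has a soft matrix element proportional to $n^\mu v^\nu-v^\mu n^\nu$. Contracted with $\sigma_{\mu\nu}$, this vanishes between the projectors $(1+v\!\!\!/)/2$.
- Operators with a soft field strength or a soft quark at the hard vertex are of higher power.

An incoming gluon thus emits a soft antiquark and turns into a collinear quark, which meets the same hard vertex as before. The same happens in the Drell–Yan process [15].

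It follows that the partonic structure functions before mass factorization have the form (1), with

$$
\hat\rho=\sum_{j\ge0,\;l\ge1}\hat\rho_{jl}(\epsilon)X^jY^l,\qquad
\hat\tau_i=\sum_{j\ge0,\;l\ge1}\hat\tau_{jl}(\epsilon)X^jY^l
\tag{9}
$$

in place of $\rho$ and $\tau_i$. Terms with $l=0$ are scaleless. The $\hat\rho_{jl}$ depend neither on $i$ nor on the mass. The $\hat\tau_{jl}$ depend on hard loops only through the finite ratios $c_2/c_1$ and $c_3/c_1$.

We say that a term $\epsilon^{-w}F(\xi)$, with $F$ analytic, has *weight* $w$. If it is finite as $\epsilon\to0$, it tends to a multiple of $L^w$.

**Lemma.** *Suppose that $\sum_jx_j(\epsilon)e^{j\xi}+\mathcal K$ is finite, where the sum contains $\nu$ distinct exponents and $\mathcal K$ is given. Then for every $w\ge\nu$ the coefficients of $\epsilon^{-w}$ in the $x_j$ are fixed uniquely by the weight-$w$ part of $\mathcal K$. They vanish if that part vanishes.*

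*Proof.* Terms of different weight cannot cancel each other. The weight-$w$ part is $\epsilon^{-w}[\sum_jx_j^{(w)}e^{j\xi}+\mathcal K^{(w)}(\xi)]$, and it is finite only if the bracket is $O(\xi^w)$. For $w\ge\nu$, the first $\nu$ Taylor coefficients give a Vandermonde system for the $x_j^{(w)}$. ∎

Let $a(t)$ be the $d$-dimensional coupling at the squared scale $M^2e^{-t}$. It satisfies

$$
\frac{da(t)}{dt}=a(t)\,[\epsilon+\beta_0a(t)+\dots],\qquad
a(t)=a_0e^{\epsilon t}+\frac{\beta_0}{\epsilon}\,a_0^2e^{2\epsilon t}+\dots .
$$

The diagonal mass-factorization factors are $Z_{kk}=\exp\int_0^\infty P_{kk}(a(t))\,dt$, defined for $\epsilon<0$. Expressing $a_0$ through $a=a(0)$ raises the weight by at most one per additional order.

### D. The gluon channel

At this power, mass factorization reads

$$
\hat\rho=N\,\frac{Z_{qg}}{Z_{qq}}+E\rho,\qquad E=\frac{Z_{gg}}{Z_{qq}},
\tag{10}
$$

with $\rho$ finite. The $Z$ factors do not depend on $M$. Denoting by a prime the derivative with respect to $\ln M^2$ at fixed $\mu$, we obtain

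$$
E\rho'=\hat\rho'=Y\,W(X,Y),
$$

where $W$ is a double power series. The off-diagonal factor $Z_{qg}$ has dropped out.

**Collinear loops.** The terms of Eq. (9) with $l=1$ follow from the second expression in Eq. (7), multiplied by $J^2$. Here

$$
J=1+\sum_jJ_j\,a_0^j\Big(\frac{\mu^2}{2p\cdot k}\Big)^{j\epsilon}
$$

is the radiative jet function with an external gluon. Equations (2.3) and (2.6) of Ref. [26] give

$$
J_1=-\Delta\Big(\frac{2}{\epsilon^2}-1-\zeta_2\Big)+O(\epsilon),\qquad
J_2-\tfrac12J_1^2=-\Delta\Big(\frac{\beta_0}{2\epsilon^3}+\frac{K}{2\epsilon^2}\Big)+O(1/\epsilon).
\tag{11}
$$

With $j$ collinear loops, the $u$ integral is $\Gamma(-(j+1)\epsilon)\Gamma(1-\epsilon)/\Gamma(1-(j+2)\epsilon)$. The Mellin transform cancels its denominator, leaving

$$
\hat\rho_{j1}=-[J^2]_j\,\frac{G((j+1)\epsilon)}{(j+1)\epsilon},
$$

where $[J^2]_j$ is the $j$-loop coefficient of $J^2$. Hence $W(X,0)=\sum_j[J^2]_j\,G((j+1)\epsilon)X^j$. Using $G(\eta)=1+\zeta_2\eta^2/2+\dots$, we find

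$$
\ln W(X,0)=\ln G(\epsilon)-U(X)+(2-4\zeta_2)\Delta X+\frac{8\zeta_2\Delta^2}{\epsilon^2}X^2+O(\epsilon X,\,X^2/\epsilon,\,X^3),
\tag{12}
$$

$$
U(X)=\frac{4\Delta}{\epsilon^2}X+\Delta\Big(\frac{\beta_0}{\epsilon^3}+\frac{K}{\epsilon^2}\Big)X^2+\dots .
$$

**Exponentiation.** Define $\mathcal R$ by

$$
\rho'=a(2L)\,e^{\Omega}\,\mathcal R,\qquad
\Omega=\int_L^{2L}\!dt\int_0^t\!dt'\,\delta A(a(t'))-\int_0^{2L}\!dt\,\delta B(a(t)).
\tag{13}
$$

Both $a(2L)$ and $\Omega$ are finite, so $\mathcal R$ is finite. Moreover,

$$
\Omega+\ln E=-\int_L^{2L}\!dt\int_t^\infty\!dt'\,\delta A+\int_{2L}^\infty\!dt\,\delta B
=U(Y)-U(X)+\int_{2L}^\infty\!dt\,\delta B .
$$

The first double integral defines $U$ to all orders and reproduces the terms given above. The last integral and $a(2L)/Y$ are power series in $Y$.

Therefore $\ln\mathcal R$ is a double series in $X$ and $Y$, with $n+1$ exponents at order $a^n$. By the Lemma and induction on $n$, it has weight at most $n$ at that order. All double logarithms of $\rho'$ are thus contained in $\Omega$.

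The three leading towers require the terms of $\ln\mathcal R$ with weight at least $2n-2$. There are none for $n\ge3$. For $n\le2$ we use $\ln\mathcal R|_{Y=0}=\ln W(X,0)+U(X)$ together with Eq. (12).

At order $a$ the coefficient of $X$ is finite, and hence so is that of $Y$. At order $a^2$ the weight-two part must vanish to second order in $\xi$, so it is proportional to $(Y-X)^2$. This gives

$$
\ln\mathcal R=\ln G(\epsilon)+(4\zeta_2-2)\Delta\,(Y-X)+\varphi\,Y+\frac{8\zeta_2\Delta^2}{\epsilon^2}(Y-X)^2+\dots .
\tag{14}
$$

The constant $\varphi$ is not fixed by this argument. Appendix B shows that it equals the two-loop constant in Eq. (3).

**Recursion.** The $\mu$ independence of Eq. (10) gives

$$
(\epsilon+\beta_0a+\dots)\,a\,\partial_a\rho=NP_{qg}+(\delta B-\delta A\,L)\,\rho-\rho' .
$$

Write $\rho=\sum a^n\rho_n$ and $NP_{qg}=\sum a^nP_n$. In the three leading towers,

$$
n\epsilon\,\rho_n=P_n-\rho_n'-\big[4\Delta L+3C_F+(n-2)\beta_0\big]\rho_{n-1}-4\Delta KL\,\rho_{n-2}.
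\tag{15}
$$

The $\epsilon^0$ term of this equation determines $P_n$, and the remaining terms determine $\rho_n$. Equations (13)–(15) therefore fix the three towers at all orders. At $\epsilon=0$ we find (Appendix B)

$$
\begin{aligned}
\rho_1&=-2L,\\
\rho_2&=-\tfrac{13}{3}\Delta L^3-6C_FL^2+\big[(1-\zeta_2)\Delta-2\varphi\big]L+O(1),\\
\rho_3&=-9\Delta^2L^5-\Delta\big(\tfrac{241}{12}C_F+\tfrac{91}{36}\beta_0\big)L^4\\
&\quad-\Big[\tfrac23(1+19\zeta_2)\Delta^2+\tfrac{38}{9}\Delta\varphi+\tfrac{40}{9}\Delta K+12C_F^2+4C_F\beta_0\Big]L^3+O(L^2).
\end{aligned}
\tag{16}
$$

The omitted coefficients are independent of $i$ and of $m^2/Q^2$.

### E. The quark channel at order $1/N$

Mass factorization gives $\tau_i=\hat\tau_i-\mathcal Z$, where $\mathcal Z/N$ is the $1/N$ term of $\ln Z_{qq}$. From Eq. (3),

$$
\mathcal Z=-4C_F(3C_F-\beta_0-4C_FL)\Big(\frac{a_0^2}{2\epsilon}+\frac{2\beta_0a_0^3}{3\epsilon^2}\Big)+\dots .
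\tag{17}
$$

The omitted $a_0^3$ terms have weight at most two. Mass factorization holds for any current, so we may treat $c_2/c_1$ and $c_3/c_1$ as constants.

At order $a^n$ the series $\hat\tau_i$ has $n$ exponents, and $\mathcal Z$ has weight at most $n$. By the Lemma, $\tau_i$ is therefore a polynomial in $L$ of degree at most $n$, and its $L^n$ term is fixed by the poles. The three leading towers need the terms of degree at least $2n-3$. These occur only for $n\le3$.

**One loop.** For $z<1$ and all three values of $i$, the NLO result [2] expands as

$$
C^{(1)}_{i,q}=2C_F\Big[\frac{4\ln(1-z)-2}{1-z}-4\ln(1-z)+4-2\kappa\Big]+O\big((1-z)\ln(1-z)\big).
$$

Comparison with Eq. (22) below gives $\tau^{(1)}=-4C_F\kappa$.

**Two loops.** We need the poles of $\hat\tau_{11}$, which comes from one collinear loop and one soft gluon. In the gauge $n\cdot\varepsilon=0$, both the eikonal amplitude and the collinear loop are proportional to $k_\perp\!\cdot\varepsilon_\perp/(n\cdot k)$. Their coefficients are $1/\omega$ and $a_0I\,(\mu^2/2p\cdot k)^\epsilon/M$, respectively, where

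$$
I=\frac{4C_F}{\epsilon}-5\Delta+O(\epsilon)
$$

is the one-loop collinear function $J_{1,1}$ of Ref. [14]. The spin-dependent structure vanishes after the azimuthal average.

The interference thus multiplies the first expression in Eq. (7) by $(1-z)\,a_0I\,(\mu^2/2p\cdot k)^\epsilon$. Integration with Eq. (6) yields

$$
\hat\tau_{11}=-\frac{2C_FI}{\epsilon}\,\frac{1-\epsilon}{1-3\epsilon}\,G(2\epsilon)
=-\frac{8C_F^2}{\epsilon^2}+\frac{t_1}{\epsilon}+O(1),\qquad t_1=10C_F\Delta-16C_F^2 .
\tag{18}
$$

Finiteness now fixes the poles of $\hat\tau_{02}$. Up to weight zero,

$$
\begin{aligned}
\tau^{(2)}&=\frac{8C_F^2}{\epsilon^2}\big(e^{4\xi}-e^{3\xi}-\xi\big)\\
&\quad+\frac1\epsilon\Big[t_1(e^{3\xi}-e^{4\xi})+\beta_0\tau^{(1)}(e^{4\xi}-e^{2\xi})-2C_F(3C_F-\beta_0)(e^{4\xi}-1)\Big].
\end{aligned}
\tag{19}
$$

**Three loops.** The known weight-three terms come from Eq. (17) and from renormalizing the first line of Eq. (19). In units of $C_F^2\beta_0/\epsilon^3$ they are

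$$
-\tfrac{32}{3}\xi-16\big(e^{4\xi}-e^{3\xi}-\xi\big).
$$

The unique combination of $e^{4\xi}$, $e^{5\xi}$ and $e^{6\xi}$ that cancels them through $O(\xi^2)$ is $-\frac83e^{4\xi}-\frac{16}{3}e^{5\xi}+8e^{6\xi}$. The sum is $\frac{448}{9}\xi^3+O(\xi^4)$.

Taking $\epsilon\to0$, we obtain

$$
\begin{aligned}
\tau_i={}&-4C_F\kappa\,a
+a^2\Big\{28C_F^2L^2+\big[2C_F^2-10C_FC_A+8C_F\beta_0(1-\kappa)\big]L+O(1)\Big\}\\
&+a^3\Big\{\tfrac{448}{9}C_F^2\beta_0L^3+O(L^2)\Big\}+\dots .
\end{aligned}
\tag{20}
$$

The ratios $c_{2,3}/c_1$ are of order $a$, so they affect only the omitted terms.

## III. Results

### A. Coefficient functions at N³LO

Let $R=H_iS=\sum a^nR_n$, and let $H_i^{(n)}$ be the coefficients of $\ln H_i$. With $s_n$ from Appendix A and $\ell_n=H_i^{(n)}+s_n$,

$$
R_1=\ell_1,\qquad R_2=\ell_2+\tfrac12\ell_1^2,\qquad R_3=\ell_3+\ell_1\ell_2+\tfrac16\ell_1^3 .
$$

The one-loop coefficients $c_\alpha$ give $\ell_1=4C_F(L^2+L)+e_i$, where

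$$
\begin{aligned}
e_{1}=e_3&=2C_F\big[(3-1/\lambda)\ln(1-\lambda)-2\,{\rm Li}_2(-\kappa)-4\big],\\
e_2&=2C_F\big[2\ln(1-\lambda)-2\,{\rm Li}_2(-\kappa)-4\big].
\end{aligned}
\tag{21}
$$

To return to $z$ space we use two transforms, valid up to $O(N^{-2})$:

$$
G(\eta)e^{\eta L}\ \leftrightarrow\ -\eta(1-z)^{-1-\eta}+\big(\eta+\tfrac12\eta^2\big)(1-z)^{-\eta},
\qquad
\frac{G(\eta)e^{\eta L}}{N}\ \leftrightarrow\ (1-z)^{-\eta}.
$$

For a polynomial $F(L)$, write $\widetilde F=G(\partial_L)^{-1}F$. With $L_z=-\ln(1-z)$, Eq. (1) becomes

$$
\begin{aligned}
C_{i,q}(z)&=\widetilde R(0)\,\delta(1-z)-\Big[\frac{\partial\widetilde R(L_z)}{1-z}\Big]_+
+\Big(\partial\widetilde R+\tfrac12\partial^2\widetilde R+\widetilde{R\tau_i}\Big)(L_z),\\
C_{i,g}(z)&=\widetilde{R\rho}\,(L_z),
\end{aligned}
\tag{22}
$$

up to terms that vanish at $z=1$. Here $\partial$ denotes the derivative with respect to the argument.

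At order $a^3$, Eq. (22) determines every singular term:

$$
\begin{aligned}
C^{(3)}_{i,q}&=\widetilde R_3(0)\,\delta(1-z)+\sum_{k=0}^5d_k\Big[\frac{\ln^k(1-z)}{1-z}\Big]_++\sum_{k=3}^5q_k\ln^k(1-z)+O\big(\ln^2(1-z)\big),\\
C^{(3)}_{i,g}&=\sum_{k=3}^5g_k\ln^k(1-z)+O\big(\ln^2(1-z)\big).
\end{aligned}
\tag{23}
$$

Here $d_k$ is $(-1)^{k+1}(k+1)$ times the coefficient of $L^{k+1}$ in $\widetilde R_3$. All six $d_k$ involve only the two-loop form factors. The three-loop form factors and $\sigma_3$ enter only the $\delta(1-z)$ term.

The three highest coefficients of each kind are as follows. For the plus distributions,

$$
\begin{aligned}
d_5&=64C_F^3,\\
d_4&=-160C_F^3-\tfrac{160}{3}C_F^2\beta_0,\\
d_3&=(128-640\zeta_2)C_F^3+C_F^2\big(32e_i+64K+\tfrac{320}{3}\beta_0\big)+\tfrac{32}{3}C_F\beta_0^2 .
\end{aligned}
\tag{24}
$$

For the integrable logarithms of the quark channel,

$$
\begin{aligned}
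q_5&=-d_5,\\
q_4&=-d_4+(272-32\kappa)C_F^3,\\
q_3&=-d_3-(440-64\kappa)C_F^3+40C_F^2C_A-\big(\tfrac{1696}{9}-\tfrac{128}{3}\kappa\big)C_F^2\beta_0 .
\end{aligned}
\tag{25}
$$

For the gluon channel,

$$
\begin{aligned}
g_5&=16C_F^2+\tfrac{52}{3}C_F\Delta+9\Delta^2,\\
g_4&=-56C_F^2-\tfrac{449}{12}C_F\Delta-\big(\tfrac{16}{3}C_F+\tfrac{91}{36}\Delta\big)\beta_0,\\
g_3&=52C_F^2-4C_F\Delta+\tfrac23\Delta^2+12C_F\beta_0
-\zeta_2\big(160C_F^2+\tfrac{508}{3}C_F\Delta+\tfrac{232}{3}\Delta^2\big)\\
&\quad+\big(8C_F+\tfrac{13}{3}\Delta\big)e_i+\big(8C_F+\tfrac{40}{9}\Delta\big)K+\big(8C_F+\tfrac{38}{9}\Delta\big)\varphi .
\end{aligned}
\tag{26}
$$

No expansion in $m^2/Q^2$ has been made. The expansion in $1-z$ requires $\hat s-m^2\ll m^2$, which is why $\kappa$ appears linearly in Eq. (25).

### B. Comparison with $\chi$ rescaling

The leading logarithms of Eq. (1) sum to $\exp(4C_FaL^2)$. For massless DIS they sum to $\exp(2C_FaL^2)$. At order $a^n$ the most singular plus distribution is therefore $2^n$ times larger in the massive case:

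| Order | Distribution | Massless | Massive |
|---|---|---|---|
| NNLO | $[\ln^3(1-z)/(1-z)]_+$ | $8C_F^2$ | $32C_F^2$ |
| N³LO | $[\ln^5(1-z)/(1-z)]_+$ | $8C_F^3$ | $64C_F^3$ |

Matching to four active flavors changes only lower logarithms.

The choice $\chi(1)$ of Ref. [3] thus places the singularity correctly but with the wrong coefficient. Any other value of the scaling parameter moves the singularity away from the physical threshold. No choice reproduces the threshold behavior.

### C. An approximate N³LO scheme

Through NNLO we use the exact SACOT-$\chi$ scheme [5–7]. At N³LO, the flavor-excitation and subtraction terms require only the massless coefficient functions [27] and the operator matrix elements [9]. Exact lower orders fix all scale logarithms. It remains to approximate $C^{(3)}_{i,k}$ at one scale, which we take to be $\mu^2=Q^2+m^2$.

Let $\mathcal T_k$ be the expression (23), converted to that scale. Let $\mathcal U_k$ be the large-$Q^2$ limit of $C^{(3)}_{i,k}$, evaluated at the same $z$ and with $Q^2\to Q^2+m^2$ in its logarithms. As for neutral currents [11], we interpolate between the two limits. We use

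$$
f(z)=r^2(3-2r),\qquad r=\frac{m^2}{\hat s}=\frac{z(1-\lambda)}{1-\lambda z},
$$

and set

$$
\begin{aligned}
C^{(3),\rm app}_{i,g}&=\mathcal U_g+f\,(\mathcal T_g-\mathcal U_g),\\
C^{(3),\rm app}_{i,q}&=\mathcal U_q+f\,(\mathcal T_q-\mathcal U_q)-\frac{df}{dz}\int_0^1dz'\,f\,(\mathcal T_q-\mathcal U_q).
\end{aligned}
\tag{27}
$$

The remaining contributions are kept in their asymptotic form. These are the antiquark-initiated and pure-singlet terms, which vanish at threshold, and the terms in which the $W$ couples to light quarks only. The construction has three exact properties.

**Threshold limit.** As $z\to1$ we have $1-f=O((1-z)^2)$ and $df/dz=O(1-z)$. Equation (27) therefore reproduces every term determined in Eq. (23), for any $m^2/Q^2$.

**Large-$Q^2$ limit.** Let $\phi$ be a Lipschitz test function. Since $f(0)=0$ and $f(1)=1$,

$$
\int\big(C^{\rm app}_q-\mathcal U_q\big)\phi=\int f(\mathcal T_q-\mathcal U_q)\,[\phi-\phi(1)]
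-\int f(\mathcal T_q-\mathcal U_q)\int\frac{df}{dz}\,[\phi-\phi(1)] .
$$

We have $f\le3/[1+\kappa(1-z)]^2$. Up to logarithms, $|\mathcal T_q-\mathcal U_q|$ is bounded by a multiple of $\kappa+1/(1-z)$. The first term is therefore $O(\kappa^{-1}\ln^p\kappa)$ for some $p$.

In the second term, the first factor grows only logarithmically. The second factor is bounded by a multiple of $\int(1-z)\,df=\int f\,dz=O(\kappa^{-1})$.

In the gluon channel the difference $\mathcal T_g-\mathcal U_g$ is only logarithmic near $z=1$, and $f\propto z^2$ removes the $1/z$ singularity. The same bound follows. Thus Eq. (27) approaches the exact asymptotic result as a distribution, with corrections of order $(m^2/Q^2)\ln^p(Q^2/m^2)$.

**Adler sum rule.** Setting $\phi=1$ shows that $C^{\rm app}_q$ and $\mathcal U_q$ have the same first moment. For the $s-\bar s$ combination of $F_2$, the asymptotic first moment receives no $O(a^3)$ correction. This is because the massless coefficient function and the operator matrix element both have first moment one. The Adler sum rule therefore holds at every $Q^2$.

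### D. Checks

**NLO.** Equations (21) and (22) reproduce the singular terms of Ref. [2], including the $\delta(1-z)$ terms for each $i$. They also give the gluon limit $C^{(1)}_{i,g}\to2\ln(1-z)$.

**Poles.** Two consistency conditions are met. In Eq. (12), the higher poles of the collinear function $J$ equal those of $U$, which is built from the cusp anomalous dimension alone. The double pole in Eq. (18) is the one that Eq. (17) requires.

**Splitting functions.** The three- and four-loop $P_{qg}$ were not used as input. Equation (15) predicts

$$
\begin{aligned}
P_3&=\tfrac23\Delta^2L^4+\Delta\big(\tfrac13\beta_0-C_F\big)L^3+2\Delta\big[2(1+\zeta_2)\Delta-\varphi-K\big]L^2+\dots,\\
P_4&=\Delta^2\big(\tfrac23C_F-\tfrac19\beta_0\big)L^5\\
&\quad+\Delta\Big[-\tfrac83(1+\zeta_2)\Delta^2+\tfrac{10}{9}\Delta\varphi+\tfrac89\Delta K-\tfrac14C_F^2+\tfrac14C_F\beta_0-\tfrac1{18}\beta_0^2\Big]L^4+\dots .
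\end{aligned}
\tag{28}
$$

The first expression agrees with the three-loop result [18]. The second, including the absence of $L^6$, agrees with the four-loop double logarithms of Refs. [12, 28]. Since $P_4$ depends on all three coefficients of $\rho_3$, this tests each of them.

**Drell–Yan process.** Section II E also applies to each incoming leg of Drell–Yan production. There $M\to Q$ and $\tau^{(1)}=0$, and the factor $(1-\epsilon)/(1-3\epsilon)$ is absent from Eq. (18). The $C_F^3$ and $C_F^2$ parts of the N³LO coefficient of $\ln^3(1-z)$ then come out as

$$
(2272+3072\zeta_2)C_F^3+\big(512\zeta_2-\tfrac{111904}{27}\big)C_F^2C_A+\tfrac{19456}{27}C_F^2n_f ,
$$

which is the known result [29].

We have not expanded the NNLO expressions of Refs. [6, 7] around threshold. Equations (16), (20) and (22) predict their three highest integrable logarithms in both channels, which offers a further test.

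## IV. Conclusions

We have extended the exact mass dependence of charged-current charm production to N³LO in the threshold region. All plus distributions and the $\delta(1-z)$ term follow from the heavy-to-light form factors and the heavy-quark jet function. At the next power, the three highest logarithms are determined in the quark and gluon channels, explicitly at N³LO and through Eqs. (13)–(15) and (20) at all orders.

These terms cannot be obtained by rescaling massless coefficient functions. Equation (27) incorporates them into SACOT-$\chi$ while preserving the large-$Q^2$ limit and the Adler sum rule.

The N³LO terms $\ln^k(1-z)$ with $k\le2$ remain undetermined. In the gluon channel the missing three-loop information consists of three mass-independent numbers. We have made no numerical study, so the accuracy of the interpolation between the two limits and its effect on the neutrino data remain to be assessed.

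## Appendix A: The soft function

Write $A_q=\sum a^nA_n$, $\gamma^B=\sum a^n\gamma_n$ and $\ln S=\sum a^ns_n$. With $da/d\ln\mu^2=-\beta_0a^2-\beta_1a^3-\dots$, the solution of Eq. (5) at $\mu=M$ is

$$
\begin{aligned}
s_1&=A_1L^2+\gamma_1L+\sigma_1,\\
s_2&=\tfrac23\beta_0A_1L^3+(A_2+\beta_0\gamma_1)L^2+(\gamma_2+2\beta_0\sigma_1)L+\sigma_2,\\
s_3&=\tfrac23\beta_0^2A_1L^4+\tfrac23\big[2\beta_0(A_2+\beta_0\gamma_1)+\beta_1A_1\big]L^3\\
&\quad+\big[A_3+2\beta_0(\gamma_2+2\beta_0\sigma_1)+\beta_1\gamma_1\big]L^2+(\gamma_3+4\beta_0\sigma_2+2\beta_1\sigma_1)L+\sigma_3 .
\end{aligned}
$$

The constants through two loops are [22]

$$
\begin{aligned}
\gamma_1&=4C_F,\qquad \sigma_1=C_F(4+\zeta_2),\\
\gamma_2&=C_FC_A\big(\tfrac{1396}{27}-\tfrac{46}{3}\zeta_2-20\zeta_3\big)+C_Fn_f\big(\tfrac43\zeta_2-\tfrac{232}{27}\big),\\
\sigma_2&=C_F\beta_0\big(\tfrac{562}{27}+\tfrac56\zeta_2-\tfrac13\zeta_3\big)+C_FC_A\big(-\tfrac{88}{27}+\tfrac{14}{3}\zeta_2-10\zeta_3-\tfrac{17}{5}\zeta_2^2\big).
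\end{aligned}
$$

The three-loop constants $A_3$, $\gamma_3$ and $\sigma_3$ are the quantities $\Gamma_2^c$, $\gamma^B_2$ and $\tilde b_{30}$ of Ref. [23]. They are defined in its Eqs. (2.18) and (2.21) and given in its Sec. 4 and Appendix C.

## Appendix B: Solution of the gluon recursion

Only the three leading towers are kept in this appendix. Equations (13) and (14) give

$$
\rho'=a\,e^{2\xi}G(\epsilon)\exp\big(a\Phi_1+a^2\Phi_2+a^3\Phi_3+\dots\big),
$$

with

$$
\begin{aligned}
\Phi_1&=\frac{4\Delta}{\epsilon^2}(e^{2\xi}-e^\xi-\xi)+\frac{3C_F}{\epsilon}(e^{2\xi}-1)+(4\zeta_2-2)\Delta\,(e^{2\xi}-e^\xi)+\varphi\,e^{2\xi},\\
\Phi_2&=\frac{\Delta\beta_0}{\epsilon^3}(e^{4\xi}-5e^{2\xi}+4e^\xi+2\xi)\\
&\quad+\frac1{\epsilon^2}\Big[\Delta K(e^{4\xi}-e^{2\xi}-2\xi)+\tfrac32C_F\beta_0(e^{2\xi}-1)^2+8\zeta_2\Delta^2(e^{2\xi}-e^\xi)^2\Big],\\
\Phi_3&=5\Delta\beta_0^2L^4+O(\epsilon).
\end{aligned}
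$$

**First order.** Equation (15) gives $P_1=1$ and $\rho_1=[1-G(\epsilon)e^{2\xi}]/\epsilon$.

**Second order.** The $\epsilon^0$ term gives $P_2=\varphi-2\Delta L^2$. This identifies the constant in Eq. (14) with the one in Eq. (3). The next two terms in $\epsilon$ give

$$
\begin{aligned}
\rho_2={}&-\tfrac{13}{3}\Delta L^3-6C_FL^2+\big[(1-\zeta_2)\Delta-2\varphi\big]L\\
&-\epsilon\Big\{\tfrac{37}{4}\Delta L^4+12C_FL^3+\big[\tfrac12(13\zeta_2-7)\Delta+4\varphi\big]L^2\Big\}+O(\epsilon^2).
\end{aligned}
$$

**Third order.** Expanding $\rho_3'=e^{2\xi}G(\epsilon)\,(\Phi_2+\frac12\Phi_1^2)$, we find

$$
\begin{aligned}
\rho_3'={}&18\Delta^2L^4+\Delta\big(36C_F+\tfrac{14}{3}\beta_0\big)L^3
+\big(18C_F^2+6C_F\beta_0+6\Delta\varphi+6\Delta K+8\zeta_2\Delta^2\big)L^2\\
&+\epsilon\Big\{64\Delta^2L^5+\Delta\big(136C_F+\tfrac{101}{6}\beta_0\big)L^4\\
&\qquad+\big[72C_F^2+24C_F\beta_0+\tfrac{86}{3}\Delta\varphi+\tfrac{64}{3}\Delta K+(64\zeta_2-12)\Delta^2\big]L^3\Big\}+O(\epsilon^2).
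\end{aligned}
$$

The $\epsilon^0$ term of Eq. (15) then yields $P_3$ in Eq. (28). Its $\epsilon^1$ term yields $\rho_3$ in Eq. (16).

**Fourth order.** At $\epsilon=0$,

$$
\begin{aligned}
\rho_4'={}&36\Delta^3L^6+\Delta^2(108C_F+28\beta_0)L^5\\
&+\Delta\big(108C_F^2+64C_F\beta_0+5\beta_0^2+18\Delta\varphi+36\Delta K+48\zeta_2\Delta^2\big)L^4 .
\end{aligned}
$$

Inserting this into Eq. (15) gives $P_4$.
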